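# The Sharp Competitive Ratio of the Downward-Closed Secretary Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Rubinstein (2016) gave $O(\log n)$-competitive algorithms for the secretary and prophet problems with $\{0,1\}$ values and an arbitrary downward-closed constraint on $n$ items. We show that the optimal ratio for both problems is $(1+o(1))\ln n/\ln\ln n$. The prophet algorithm needs only one sample from each distribution.

For the secretary problem with arbitrary nonnegative values and rank at most $r$, we determine the optimal ratio up to a constant factor for all $n$ and $r$. When $\ln n\le r\le n^{o(1)}$, it equals $(1+o(1))\ln n/(\ln\ln n-\ln\ln r)$.

## 1. Introduction

There are $n$ items with nonnegative values and a downward-closed family $\mathcal F$ of feasible sets. The *rank* is the largest size of a feasible set. Items arrive one at a time. Each must be accepted or rejected immediately, and the accepted set must stay feasible.

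Write $\mathrm{opt}(A)$ for the largest value of a feasible subset of $A$, and $\mathrm{opt}$ for the optimum over all items. An algorithm is *$c$-competitive* if its expected value is at least $\mathbb E[\mathrm{opt}]/c$. We use the models of [Rub16].

* **Secretary.** An adversary fixes $\mathcal F$ and the values, and the order is uniformly random. The algorithm knows $n$. It sees the values of the items that have arrived, and which sets of those items are feasible.
* **Prophet.** The values $X_e$ are independent with finite means, and $\mathcal F$ is known. An adversary fixes the order in advance. In the standard version the distributions are known. In the **single-sample** version the algorithm receives only one independent copy $X'_e$ of each $X_e$, before the first arrival.

### 1.1 Previous results

Babaioff, Immorlica and Kleinberg [BIK07] proved a lower bound of $\Omega(\log n/\log\log n)$, already for binary values. Rubinstein [Rub16] proved upper bounds of $O(\log n)$ for binary values and $O(\log n\log r)$ for general values and rank $r$, in both models. Kesselheim, Singla and Svensson observed that his prophet bounds also hold with a single sample, by the reduction of [AKW14]. This is recorded in the revised version of [Rub16].

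Two papers from 2026 go further.

* Rubinstein and Singla [RS26] gave an $O(\log n)$-competitive secretary algorithm for general values, and an $\tilde\Omega(\log^2 n)$ prophet lower bound.
* Zhang [Zha26] proved an $\Omega(\log n)$ secretary lower bound for general values. For the prophet problem with known distributions, he proved $O(\log n/\log\log n)$ for binary values and $\Theta(\log^2 n/\log\log n)$ for general values.

Zhang's upper bounds analyze the optimal dynamic program for the given distributions. For the binary secretary problem and the binary single-sample prophet problem, the best upper bound has, to our knowledge, remained $O(\log n)$.

### 1.2 New results

**Theorem 1 (binary values).** *The secretary problem and the single-sample prophet problem with values in $\{0,1\}$ both have algorithms with competitive ratio*
$$\Big(1+O\Big(\frac{\ln\ln\ln n}{\ln\ln n}\Big)\Big)\frac{\ln n}{\ln\ln n}.$$
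*Every algorithm for either problem has ratio at least $(1-o(1))\ln n/\ln\ln n$, even when the values are drawn from known independent distributions.*

This closes the gap left by the main theorem of [Rub16], including the leading constant. Together with [Zha26], it shows that the secretary problem is asymptotically easier for binary values than for general values.

**Theorem 2 (general values, secretary).** *Let $R(n,r)$ be the optimal ratio for the secretary problem with $n$ items, nonnegative values and rank at most $r$. Uniformly for $2\le r\le n$,*
$$R(n,r)=\Theta\Big(\min\Big\{r,\ \frac{\ln n}{\ln(2\ln n/\ln r)}\Big\}\Big).$$
*If $\ln n\le r\le n^{o(1)}$, then*
$$R(n,r)=(1+o(1))\,\frac{\ln n}{\ln\ln n-\ln\ln r}.$$
*The algorithms do not need to know $r$.*

In particular, the $O(\log n)$ bound of [RS26] improves to $o(\log n)$ exactly when $r=n^{o(1)}$.

**Theorem 3 (general values, one sample).** *For nonnegative values and rank at most $r$, where $r\ge2$, the single-sample prophet problem has an $O(\log r\cdot\log n/\log\log n)$-competitive algorithm.*

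By Zhang's lower bound, the resulting $O(\log^2 n/\log\log n)$ is optimal as a function of $n$, even among algorithms that know the distributions.

Our algorithms are randomized. They evaluate exponentially large sums, and we make no claim of computational efficiency. The prophet algorithms do not need to know the order.

### 1.3 Method and credits

Rubinstein's secretary algorithm accepts an item if it improves the best completion of the current solution within a sample. Overfitting to the sample is controlled by a union bound over the $n^{O(k)}$ outputs of size $k$, against tail bounds of order $e^{-\Theta(\mathrm{opt})}$. That argument stops at $k=\Theta(\mathrm{opt}/\log n)$.

We replace the best completion by the logarithm of a sum over all completions, with a factor $x$ for each item. This potential starts at roughly $\ln(1+x)\cdot\mathrm{opt}$ or more, and an accepted item uses up at most about $\ln n$ of it. The danger is that sample items consume the potential while nothing is accepted. Lemma 8 rules this out by a change of measure that costs $O(\log\log n)$ per accepted item, where a union bound costs $\log n$. This lets us take $x=(\ln n)^{1-o(1)}$.

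Several ingredients come from earlier work.

* Exposing the sample in reverse order is from [Rub16].
* Assigning time windows to value classes in decreasing order is from [RS26].
* The passage from secretary algorithms to single samples is from [AKW14].
* Exponential moments with base about $\log n$ appear in the known-distribution analysis of [Zha26].
* Our selection rule is a sequential form of the exponential mechanism [MT07]. The principle that stability prevents overfitting is familiar from adaptive data analysis [DFH+15].
* Our lower bounds adapt the groups of [BIK07] and the nested prefix encoding of [Zha26].

**Conventions.** We assume that $n$ exceeds a sufficiently large absolute constant. An item that is infeasible by itself is treated as having value $0$, so every value is at most $\mathrm{opt}$. We write $I+j$ for $I\cup\{j\}$ and $w(A)=\sum_{j\in A}w_j$.

## 2. The algorithm in an ordered model

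All our upper bounds reduce to the following model. There are items $1,\dots,N$, with $N\le n$ and weights $w_1\ge\dots\ge w_N>0$. Every singleton is feasible.

Fix $q\in(0,1/2]$, $p=1-q$ and an integer $L\ge1$. Independently, each item is *sampled* with probability $p$, *offered* with probability $q/L$, and *hidden* otherwise. The set $S$ of sampled items is known at the start. Items are processed in the order $1,\dots,N$, and only offered items can be accepted.

Choose $x\in[2,\ln n]$, and put $y=\ln^3 n$ and $K=ny^2$. Since $n$ is large,
$$y\ge x(1+\ln K).\tag{1}$$

**The potential.** For $I\subseteq[N]$, let $V_{N+1}(I;S)$ be $0$ if $I\in\mathcal F$ and $-\infty$ otherwise. For $j\le N$ and $I\subseteq[j-1]$, define
$$
V_j(I;S)=\begin{cases}
V_{j+1}(I;S), & j\notin S,\\[2pt]
w_j\ln\!\big(e^{V_{j+1}(I;S)/w_j}+x\,e^{V_{j+1}(I+j;S)/w_j}\big), & j\in S.
\end{cases}
$$
By downward closure, $V_j(I;S)$ is finite exactly when $I\in\mathcal F$. For such $I$, put
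$$\rho_j(I;S)=\exp\frac{V_{j+1}(I+j;S)-V_{j+1}(I;S)}{w_j}.$$
This depends on $S$ only through the sampled items after $j$. When all weights are $1$,
$$e^{V_j(I;S)}=\sum_{A\subseteq S\cap[j,N]:\ I\cup A\in\mathcal F}x^{|A|}.\tag{2}$$

**The algorithm.** Start with $I=\emptyset$. For $j=1,\dots,N$, let $\rho_j=\rho_j(I;S)$ and $u_j=\min\{1,y\rho_j\}$.

* If $j$ is sampled, add it to $I$ with probability $x\rho_j/(1+x\rho_j)$. This is only bookkeeping: $j$ is not accepted.
* If $j$ is offered, then with probability $u_j$ accept it and add it to $I$.
* If $j$ is hidden, do nothing.

If $I+j\notin\mathcal F$ then $\rho_j=0$. Hence $I$ stays feasible, and so does the accepted set $W=I\setminus S$.

**Theorem 4.** *Let $H=\frac{4(1+x)}{q}\big(L+\ln(48y(1+x))\big)$. Then*
$$\Big(1-q-\frac1y\Big)\,\mathrm{opt}\ \le\ \Big(\frac{\ln K}{\ln(1+x)}+H\Big)\,\mathbb E\,w(W).$$

## 3. Proof of Theorem 4

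### 3.1 Properties of the potential

**Lemma 5.** *Let $I\subseteq[j-1]$ be feasible.*

1. *$0\le\rho_j(I;S)\le1$.*
2. *For an item $i\notin S$, the difference $V_j(I;S+i)-V_j(I;S)$ is $0$ if $j>i$, and lies in $[0,\,w_i\ln(1+x)]$ if $j\le i$.*
3. *$V_1(\emptyset;S)\ge\ln(1+x)\,\mathrm{opt}(S)$.*

*Proof.* The map $(a,b)\mapsto w\ln(e^{a/w}+xe^{b/w})$ is nondecreasing in both arguments. Adding a constant to both arguments adds that constant to its value.

(1) The function $V_{N+1}(\cdot\,;S)$ is nonincreasing under inclusion. By backward induction, so is every $V_j(\cdot\,;S)$.

(2) The case $j>i$ is immediate. For $j=i$ the difference is $w_i\ln(1+x\rho_i(I;S))$, which lies in the stated interval by (1). The two properties of the map carry these bounds to all $j<i$.

(3) We show by backward induction that $V_j(I;S)\ge w(A)\ln(1+x)$ whenever $A\subseteq S\cap[j,N]$ and $I\cup A\in\mathcal F$. This is clear for $j=N+1$. If $j\notin A$, use $V_j(I;S)\ge V_{j+1}(I;S)$. If $j\in A$, both $V_{j+1}(I;S)$ and $V_{j+1}(I+j;S)$ are at least $w(A\setminus\{j\})\ln(1+x)$. The recursion adds $w_j\ln(1+x)$ to this bound. ∎

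For any feasible $I$ and any $S$, not necessarily containing $I$, write
$$v_j=V_j(I\cap[j-1];S),\qquad \rho_j=\rho_j(I\cap[j-1];S),\qquad u_j=\min\{1,y\rho_j\}.$$
If $I$ is the set built by the algorithm, this agrees with the earlier notation. We have $\rho_j\le u_j$, and $\rho_j>0$ for $j\in I$. The definitions give
$$\frac{v_j-v_{j+1}}{w_j}=\mathbf 1[j\in S]\ln(1+x\rho_j)+\mathbf 1[j\in I]\ln\frac1{\rho_j}.\tag{3}$$

For $t\in[N]$ and feasible $I\subseteq[t]$, define
$$G_t(I;S)=\frac{\prod_{j\in I}\rho_j}{\prod_{j\in S\cap[t]}(1+x\rho_j)}.$$

**Lemma 6.**

1. *For every $S$, $\ \sum_{I\subseteq S\cap[t],\,I\in\mathcal F}x^{|I|}G_t(I;S)=1$.*
2. *For every feasible $I\subseteq[t]$, every $S$ and every $i\in[t]\setminus S$,*
$$\frac{G_t(I;S)}{1+x}\le G_t(I;S+i)\le G_t(I;S).$$

*Proof.* (1) The summand is the probability that the first $t$ steps build $I$ when the sample is $S$ and no item is offered.

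(2) Put $1/w_0=0$. By (3) and summation by parts,
$$\ln G_t(I;S)=\sum_{j\le t}\frac{v_{j+1}-v_j}{w_j}=\frac{v_{t+1}}{w_t}-\sum_{j\le t}\Big(\frac1{w_j}-\frac1{w_{j-1}}\Big)v_j.$$
The coefficients in parentheses are nonnegative because the weights are nonincreasing. Their sum over $j\le i$ is $1/w_i$.

By Lemma 5(2), adding $i$ to $S$ leaves $v_j$ unchanged for $j>i$, including $j=t+1$. It raises each $v_j$ with $j\le i$ by an amount in $[0,w_i\ln(1+x)]$. So $\ln G_t$ falls by an amount in $[0,\ln(1+x)]$. ∎

### 3.2 Controlling overfitting

**Lemma 7.** *Let $A$ be a finite set of integers, and let $\mu(U)=p^{|U|}q^{|A\setminus U|}$ for $U\subseteq A$. For $j\in A$, let $b_j(U)\in[0,1]$ depend only on the elements of $U$ larger than $j$. Put*
$$M(U)=\prod_{j\in U}\big(1+qb_j(U)\big)\prod_{j\in A\setminus U}\big(1-pb_j(U)\big).$$
*If $f$ is nonincreasing under inclusion, then $\sum_U\mu(U)M(U)f(U)\le\sum_U\mu(U)f(U)$.*

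*Proof.* Take independent uniform variables $\xi_j\in[0,1]$. The set $U_0=\{j:\xi_j\le p\}$ has law $\mu$.

Build $U_1$ by scanning $A$ from largest to smallest, including $j$ when $\xi_j\le p(1+qb_j(U_1))$. This is well defined, since $b_j$ depends only on decisions already made. As $1-p(1+qb)=q(1-pb)$, the set $U_1$ has law $\mu M$. Finally $U_0\subseteq U_1$, so $f(U_1)\le f(U_0)$. ∎

The next lemma is the main step. It says that the algorithm cannot find many sampled items attractive without also accepting many offered items.

**Lemma 8.** *For every $t\in[N]$,*
$$\mathbb E\sum_{j\in S\cap[t]}u_j\ \le\ H\cdot\mathbb E\,|W\cap[t]|.$$

*Proof.* Condition on $S^+=S\setminus[t]$. For $A\subseteq[t]$, abbreviate $G(I;A)=G_t(I;A\cup S^+)$. In this proof, $I$ is the set built in the first $t$ steps, and
$$T=I\cap S,\qquad W=I\setminus S,\qquad U=(S\cap[t])\setminus I.$$
Put $\theta=q/(12x)$, $\beta=1/(48y(1+x))$, and
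$$M=\prod_{j\in U}\Big(1+\frac{qu_j}2\Big)\prod_{j\in[t]\setminus(I\cup U)}\Big(1-\frac{pu_j}2\Big).$$

**Step 1.** We claim that
$$\mathbb E\big[M\,e^{-\theta|T|}\beta^{|W|}\big]\le1.\tag{4}$$

Fix a feasible $I\subseteq[t]$, a partition $I=T\sqcup W$, and $U\subseteq[t]\setminus I$. Let $\mu_I(U)=p^{|U|}q^{t-|I|-|U|}$.

The outcome $(T,W,U)$ requires $S\cap[t]=T\cup U$, which has probability $p^{|T|}q^{|W|}\mu_I(U)$. Given this sample, each unsampled item is offered independently with probability $1/L$. So the algorithm builds $I$ with probability
$$\prod_{j\in T}\frac{x\rho_j}{1+x\rho_j}\ \prod_{j\in U}\frac1{1+x\rho_j}\ \prod_{j\in W}\frac{u_j}L\prod_{j\in[t]\setminus(I\cup U)}\Big(1-\frac{u_j}L\Big)\ \le\ x^{|T|}y^{|W|}G(I;T\cup U).$$

Now keep $T$ and $W$ fixed and let $U$ vary. The number $u_j$ is determined by $I\cap[j-1]$ and the sampled items after $j$. Thus it depends on $U$ only through the elements larger than $j$. Also, $U\mapsto G(I;T\cup U)$ is nonincreasing by Lemma 6(2).

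Apply Lemma 7 with $b_j=u_j/2$, and then apply Lemma 6(2) once for each element of $W$:
$$
\sum_U\mu_I(U)\,M\,G(I;T\cup U)\ \le\ \sum_U\mu_I(U)\,G(I;T\cup U)\ \le\ (1+x)^{|W|}\sum_U\mu_I(U)\,G(I;I\cup U).
$$
The last sum does not depend on the partition of $I$. Summing over partitions and over feasible $I$, we find that the left side of (4) is at most
$$\sum_I\big(pxe^{-\theta}+qy\beta(1+x)\big)^{|I|}\sum_U\mu_I(U)\,G(I;I\cup U).$$

We have $qy\beta(1+x)=q/48$ and $px(1-e^{-\theta})\ge x\theta/4=q/48$. So the base of the power is at most $px$. Moreover, $p^{|I|}\mu_I(U)=\Pr[S\cap[t]=I\cup U]$. The expression is therefore at most
$$\sum_{A\subseteq[t]}\Pr\big[S\cap[t]=A\big]\sum_{I\subseteq A,\ I\in\mathcal F}x^{|I|}G(I;A),$$
which equals $1$ by Lemma 6(1). This proves (4).

**Step 2.** By (4) and Jensen's inequality,
$$\mathbb E\big[\ln M-\theta|T|\big]\le\ln(1/\beta)\,\mathbb E|W|.\tag{5}$$
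The quantity $\ln M-\theta|T|$ is a sum of contributions from the items $j\le t$. Condition on $S$ and the first $j-1$ steps, which determine $\rho_j$ and $u_j$.

If $j\in S$, use $\ln(1+qu_j/2)\ge qu_j/3$ and $\rho_j\le u_j\le 1$. The expected contribution of $j$ is
$$\frac{\ln(1+qu_j/2)-\theta x\rho_j}{1+x\rho_j}\ \ge\ \frac{(q/3-q/12)\,u_j}{1+x\rho_j}\ \ge\ \frac{q\,u_j}{4(1+x)}.$$

If $j\notin S$, its contribution is at least $\ln(1-pu_j/2)\ge-u_j$. In this case $u_j$ is $L$ times the conditional probability that $j\in W$.

Substituting into (5) gives
$$\frac q{4(1+x)}\,\mathbb E\sum_{j\in S\cap[t]}u_j\ -\ L\,\mathbb E|W|\ \le\ \ln(1/\beta)\,\mathbb E|W|.$$
Rearrange and average over $S^+$. ∎

Put $w_{N+1}=0$. Multiplying Lemma 8 by $w_t-w_{t+1}\ge0$ and summing over $t$ gives
$$\mathbb E\sum_{j\in S}w_ju_j\le H\cdot\mathbb E\,w(W).\tag{6}$$

### 3.3 Accounting for the potential

Let $I$ be the final set built by the algorithm, and let $D_j$ be the right side of (3). Since $v_{N+1}=0$,
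$$V_1(\emptyset;S)=\sum_j w_jD_j.$$
Condition on $S$ and the first $j-1$ steps. We bound the conditional expectation of $D_j$. If $\rho_j=0$, then $D_j=0$ and the bounds below are trivial. Otherwise we use $\ln(1/\rho)\le\ln K+1/(K\rho)$.

**Case $j\notin S$.** The item enters $W$ with probability $u_j/L\le y\rho_j$. So the expectation of $D_j$ is at most $(u_j/L)\ln K+y/K$.

**Case $j\in S$.** The expectation of $D_j$ is $h(\rho_j)$, where
$$h(\rho)=\ln(1+x\rho)+\frac{x\rho}{1+x\rho}\ln\frac1\rho .$$
On $(0,1]$ we have $h'(\rho)=x\ln(1/\rho)/(1+x\rho)^2\ge0$, so $h(\rho_j)\le h(1)=\ln(1+x)$. If $u_j<1$, then $u_j=y\rho_j$, and (1) gives
$$h(\rho_j)\le x\rho_j(1+\ln K)+x/K\le u_j+y/K.$$
Since $\ln(1+x)\ge1$, we get $h(\rho_j)\le u_j\ln(1+x)+y/K$ whether or not $u_j=1$.

Multiply these bounds by $w_j$ and sum. The error terms total at most $Nw_1y/K\le\mathrm{opt}/y$. Using (6),
$$\mathbb E\,V_1(\emptyset;S)\le\big(\ln K+H\ln(1+x)\big)\,\mathbb E\,w(W)+\mathrm{opt}/y.$$
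By Lemma 5(3), the left side is at least $\ln(1+x)\,\mathbb E\,\mathrm{opt}(S)\ge p\ln(1+x)\,\mathrm{opt}$. Dividing by $\ln(1+x)\ge1$ proves Theorem 4. ∎

## 4. The upper bounds

### 4.1 Running the algorithm in random order

In the secretary problem, we may assume that items arrive at independent uniform times in $[0,1]$. The algorithm draws $n$ such times, sorts them, and assigns them to the successive arrivals.

**Lemma 9.** *Suppose that at most $n$ items arrive at independent uniform times in $[0,1]$. Suppose that a known rule, depending only on an item's value, either discards the item or puts it in one of $L$ classes, and that it discards items of value $0$. Items of class $c$ get a known weight $\omega_c$, where $\omega_1>\dots>\omega_L>0$. Then the guarantee of Theorem 4 for these weights can be achieved online.*

*Proof.* Divide $[0,1]$ into the interval $[0,p]$ followed by $L$ windows of length $q/L$. An item of class $c$ is *sampled* if it arrives in $[0,p]$, *offered* if it arrives in window $c$, and *hidden* otherwise.

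Let $\tau_e\in[0,1]$ be the relative position of the arrival time of $e$ within the interval or window that contains it. The $\tau_e$ are independent and uniform, and they are independent of the intervals in which the items fall.

Condition on all the $\tau_e$, and order the items by class and then by $\tau_e$. This order is now fixed, and the weights are nonincreasing along it. The statuses are independent, with the probabilities required in Section 2.

The offered items arrive after all sampled items, and they arrive in this order. When an offered item $j$ arrives, first perform the outstanding steps for the sampled items that precede $j$ in the order. Then perform the step for $j$. A step needs only the current set $I$, the current item, and the sampled items later in the order. All of these have arrived. Hidden items require no action. ∎

### 4.2 Upper bounds in Theorem 1

Take unit weights and
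$$L=1,\qquad q=\frac1{\ln\ln n},\qquad x=\frac{\ln n}{(\ln\ln n)^4}.$$
Then $H=O(\ln n/(\ln\ln n)^2)$, and
$$\frac{\ln K}{\ln(1+x)}\le\frac{\ln n+6\ln\ln n}{\ln\ln n-4\ln\ln\ln n}.$$
So Theorem 4 gives the ratio stated in Theorem 1. For the secretary problem, apply Lemma 9 with the items of value $1$ as the only class.

For the single-sample prophet problem, mark each item independently with probability $p$. Set $w_e=X'_e$ if $e$ is marked, and $w_e=X_e$ otherwise. The vector $w$ has the law of $X$ and is independent of the marks.

Condition on $w$. The items with $w_e=1$, in arrival order, form an instance of the ordered model with $L=1$. The marked ones are sampled and the unmarked ones are offered. The sampled set is known at the start.

Perform each item's step when it arrives. By (2), the step depends on the set of sampled items still to arrive, and not on their order. Every accepted item has $X_e=1$. Apply Theorem 4 and average over $w$. ∎

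### 4.3 Upper bounds in Theorem 2

We first treat values in a known range.

**Lemma 10.** *There is a bounded nonincreasing function $\varphi:(0,\infty)\to(0,\infty)$, with $\varphi(z)=(1+o(1))/\ln z$ as $z\to\infty$, such that the following holds.*

*Suppose that at most $n$ items arrive at independent uniform times, and that we are given $B>0$ and $\Delta\in[\ln n,n^2]$. Let $\mathrm{opt}'$ be the optimum over the items with values in $(B/\Delta,B]$, and let $z=\ln n/\ln\Delta$. Then an online algorithm obtains expected value at least $\mathrm{opt}'/(\varphi(z)\ln n)$.*

*Proof.* For $\varepsilon\in(0,1/2]$, let $L=\lceil\ln\Delta/\ln(1+\varepsilon)\rceil=O(\varepsilon^{-1}\ln\Delta)$. Class $c\in[L]$ consists of the values in $(B(1+\varepsilon)^{-c},B(1+\varepsilon)^{1-c}]$, and its weight is the lower endpoint.

Apply Lemma 9 with $q=\varepsilon$. Since $\ln(48y(1+x))=O(\ln\ln n)=O(\ln\Delta)$, the ratio is at most
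$$\frac{1+\varepsilon}{1-\varepsilon-1/y}\left(\frac{\ln n+6\ln\ln n}{\ln(1+x)}+O\Big(\frac{x\ln\Delta}{\varepsilon^2}\Big)\right).$$

Note that $z\le\ln n$. If $z$ exceeds a large absolute constant, take $\varepsilon=1/\ln z$ and $x=z/\ln^4z\in[2,\ln n]$. Then $x\varepsilon^{-2}\ln\Delta=\ln n/\ln^2z$, and the ratio is at most
$$\Big(1+O\Big(\frac{\ln\ln z}{\ln z}\Big)\Big)\frac{\ln n}{\ln z}.$$
For smaller $z$, take $\varepsilon=1/2$ and $x=2$, which gives ratio $O(\ln n)$. These two bounds yield a function $\varphi$ as stated. ∎

**The full algorithm.** Let $\delta=(\ln n)^{-1/4}$. With probability $\delta$, run the classical secretary algorithm [Dyn63]. It selects an item of maximum value $w_{\max}$ with probability at least $1/e$.

Otherwise, reject the set $Q$ of items that arrive by time $\delta$. Let $B=\mathrm{opt}(Q)$, and let $\hat r$ be the largest size of a feasible subset of $Q$. If $B>0$, apply Lemma 10 to the remaining items with $\Delta=\hat r\ln n$. Given $Q$, their arrival times are independent and uniform on $(\delta,1]$.

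**Analysis.** Put $z_1=\ln n/\ln(r\ln n)$. We claim that the ratio is at most
$$(1+O(\delta))\,\varphi(z_1)\ln n.\tag{7}$$

If $w_{\max}\ge\delta^2\mathrm{opt}$, the classical branch alone gives ratio at most $e(\ln n)^{3/4}$. This is smaller than (7), because $\varphi(z_1)\ge\varphi(\ln n)=\Omega(1/\ln\ln n)$.

Now suppose that $w_{\max}<\delta^2\mathrm{opt}$, and let $A$ be an optimal set. Then $|A|\ge\delta^{-2}$, and
$$\operatorname{Var}w(A\cap Q)\le\delta^3\mathrm{opt}^2,\qquad \operatorname{Var}|A\cap Q|\le\delta|A|.$$
By Chebyshev's inequality, with probability at least $1-8\delta$ we have both
$$\tfrac12\delta\,\mathrm{opt}\le w(A\cap Q)\le\tfrac32\delta\,\mathrm{opt}\qquad\text{and}\qquad|A\cap Q|\ge\tfrac12\delta|A|.$$

On this event, $w_{\max}\le B\le\mathrm{opt}$ and $\hat r\ge\delta|A|/2$. The items of $A$ with value at most $B/\Delta$ therefore have total value at most $|A|B/(\hat r\ln n)\le2\delta^3\mathrm{opt}$. So the remaining items have $\mathrm{opt}'\ge(1-2\delta)\,\mathrm{opt}$. Since $\ln n\le\Delta\le r\ln n$, Lemma 10 proves (7).

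Let $z=\ln n/\ln r$. If $r\ge\ln n$, then $z_1\ge z/2$. So (7) is $O(\ln n/\ln(2z))$, and it is at most $(1+o(1))\ln n/\ln z$ when $z\to\infty$. If $r<\ln n$, then (7) is $O(\ln n/\ln\ln n)$, which is again $O(\ln n/\ln(2z))$.

Finally, the classical algorithm is $er$-competitive. Choosing between it and the algorithm above by a fair coin gives the minimum in Theorem 2, up to a constant factor. ∎

### 4.4 Proof of Theorem 3

This is the value-class reduction of [Rub16], carried out with samples. Let $c_n\ge1$ be the ratio of our binary single-sample algorithm, and let $L=\lceil\log_2r\rceil$.

With probability $1/2$, run the single-sample algorithm of [RWW20]. It selects at most one item and obtains expected value at least $\frac12\mathbb E\max_eX_e$.

Otherwise, put each item in a set $Q$ independently with probability $1/2$. Let $B=\max_{e\in Q}X'_e$, with $B=0$ if $Q$ is empty. Choose $c\in[L]$ uniformly. Run the binary algorithm on the items outside $Q$, replacing each value and each sample by the indicator that it lies in $(2^{-c}B,2^{1-c}B]$.

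Given $Q$, $B$ and $c$, this is a valid binary single-sample instance. So this branch earns at least $\mathbb E[\mathrm{opt}']/(2Lc_n)$, where $\mathrm{opt}'$ is the optimum over the items outside $Q$ with values in $(B/r,B]$.

Let $w$ equal $X'$ on $Q$ and $X$ elsewhere. It has the law of $X$ and is independent of $Q$. Fix $w$, an optimal set $A$ for $w$, and an item $e^*$ of maximum value $w_{\max}$.

Remove from $A$ the item $e^*$ and all items of value at most $w_{\max}/r$. This loses at most $2w_{\max}$. Each remaining item $e$ is eligible for $\mathrm{opt}'$ whenever $e^*\in Q$ and $e\notin Q$, which has probability $1/4$. The total expected value is therefore at least
$$\frac{\mathbb E\,w_{\max}}4+\frac{\mathbb E\,\mathrm{opt}-2\,\mathbb E\,w_{\max}}{16Lc_n}\ \ge\ \frac{\mathbb E\,\mathrm{opt}}{16Lc_n}.\qquad∎$$

## 5. The lower bounds

Both constructions use independent random values, and the algorithm may know $\mathcal F$ and the distributions. They apply to the secretary problem, because a guarantee for every fixed value vector also holds on average. We pad with infeasible items to reach exactly $n$ items.

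### 5.1 Binary values

This is the construction of [BIK07], with parameters chosen to give the leading constant.

**Proposition 11.** *For binary values and rank at most $r$, in fixed or random order, every algorithm has ratio at least $(1-o(1))\min\{r,\ln n/\ln\ln n\}$.*

*Proof.* Let $g=\min\{r,\lfloor\ln n/\ln\ln n\rfloor-2\}$. Form $\lfloor n/g\rfloor\ge n/\ln n$ disjoint groups of size $g$. A set is feasible if it lies within one group. Each item has value $1$ with probability $1/\ln n$.

A given group consists entirely of ones with probability at least $\ln^2n/n$. So $\mathrm{opt}=g$ with probability at least $1-1/n$.

The first item that an algorithm accepts commits it to one group. The items of that group that have not yet arrived have expected total value at most $g/\ln n=o(1)$. So the algorithm earns at most $1+o(1)$. ∎

This completes the proof of Theorem 1.

### 5.2 General values

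We use the nested prefix encoding from Zhang's random-order lower bound [Zha26]. We add to each level a group structure whose size depends on $\ln n/\ln r$.

**Proposition 12.** *There is an absolute constant $z_0$ such that, if $r\ge\ln^{10}n$ and $z=\ln n/\ln r\ge z_0$, then*
$$R(n,r)\ge\Big(1-O\Big(\frac1{\sqrt{\ln z}}\Big)\Big)\frac{\ln n}{\ln z}.$$

*Proof.* Put $\varepsilon=1/\sqrt{\ln z}$ and
$$L=\Big\lfloor\frac{\ln r}{10}\Big\rfloor,\quad g=\Big\lfloor\frac{(1-3\varepsilon)\ln n}{\ln(2z)}\Big\rfloor,\quad s=\lfloor\varepsilon\ln n\rfloor,\quad m=\lceil n^{1-2\varepsilon}\rceil,\quad c=\lceil2\ln^2n\rceil.$$
For large $z_0$ we have $r=n^{1/z}\le2^s\le n^\varepsilon$.

**Items.** Level $t\in[L]$ has $k_t=gs2^t$ *positions*, partitioned into *blocks* of size $g$. There is one item for every choice of

* a position,
* a *label* in $[m]$,
* a *symbol* in the field $\mathbb F_{2^s}$, and
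* a *tag* in $\{0,1\}^L\times[c]$.

The *bits* of a tag are those of its first component. Each item is independently *active* with probability $1/(z2^Lc)$. An active item of level $t$ has value $1/k_t$, and inactive items have value $0$.

**Feasible sets.** A *configuration* assigns a label to each block and a tag to each position. Its level-$t$ *message* lists the first $t-t'$ bits of the tag at every position of every level $t'<t$. The length of this message is at most $k_t\sum_{d\ge1}d2^{-d}=2k_t$.

Pad the message with zeros, and read it as a polynomial over $\mathbb F_{2^s}$ of degree less than $d_t=2k_t/s$. Identify the positions of level $t$ with distinct field elements. Evaluating the polynomial then assigns a symbol to each position.

A configuration thus specifies one item at every position. The feasible sets are the subsets of the sets specified in this way.

**Size.** Each of $g$, $s$, $\ln n$ and $2^L$ is at most $r^{1/10}$. So the rank is $\sum_tk_t\le2r^{3/10}\le r$. In particular $k_t\le2^s$, so the field is large enough. The number of items is
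$$\Big(\sum_tk_t\Big)\,m\,2^s\,2^Lc\ \le\ 12\,r^{3/5}n^{1-\varepsilon}\ \le\ n.$$

**The optimum.** Build a configuration level by level, starting from level $1$. The choices at earlier levels fix the symbols at level $t$, independently of the values at level $t$.

Call a label *good* for a block if every position of the block has an active item with that label and the prescribed symbol. For one position, this has probability at least $1-e^{-1/z}\ge1/(2z)$. So the labels are independently good with probability at least $(2z)^{-g}\ge n^{-1+3\varepsilon}$.

A block therefore has a good label with probability at least $1-\exp(-n^\varepsilon)\ge1-e^{-r}$. When one exists, choose it together with the tags of the corresponding active items. Otherwise choose arbitrarily. This gives
$$\mathbb E\,\mathrm{opt}\ge(1-e^{-r})L.\tag{8}$$

**An online algorithm.** Call level $t$ *locked* once the algorithm has accepted $d_t$ items from it. These items lie at distinct positions, so their symbols determine the level-$t$ message.

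At a given moment, let $\lambda$ be the highest locked level, or $0$ if there is none. The level-$\lambda$ message determines the messages of all lower levels. Hence, at each position of a level $t\le\lambda$, all configurations containing the accepted set agree on the symbol and on the first $\lambda-t$ bits of the tag.

Classify each accepted item by the state just before its acceptance.

1. *Its level is not locked.* There are at most $d_t$ such items at level $t$. Their total value is at most $\sum_td_t/k_t=2L/s$.
2. *It is the first item accepted from its block.* Such items have total value at most $L/g$.
3. *Neither holds.* Then its level $t$ is at most $\lambda$. Its label, its symbol and the first $\lambda-t$ bits of its tag are determined by its position and the past.

It remains to bound type 3. An *atom* is a set of $c$ items that differ only in the second component of the tag. At each position of a level $t\le\lambda$, the items that could be accepted as type 3 lie in at most $2^{L-(\lambda-t)}$ atoms, and these atoms are determined by the past.

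Let $Y_j$ be the largest number of items that any one atom has among the last $j$ arrivals. Condition on the past when $j$ items remain; this determines $Y_j$. The values of the remaining items are independent of the past. So the remaining candidates for type 3 have expected total value at most
$$\sum_{t\le\lambda}k_t\cdot2^{L-(\lambda-t)}\cdot Y_j\cdot\frac1{z2^Lc\,k_t}\ \le\ \frac{2Y_j}{zc}.$$
The next arrival is uniform among the $j$ remaining items. It therefore yields expected type-3 value at most $2Y_j/(zcj)$.

Let $Z$ be the number of items of a fixed atom among the last $j$ arrivals. Any $a$ given items are all among the last $j$ with probability at most $(j/n)^a$. Expanding $e^Z=(1+(e-1))^Z$ gives
$$\mathbb E\,e^Z\le\big(1+(e-1)j/n\big)^c\le e^{2cj/n}.$$
There are at most $n$ atoms, so Jensen's inequality gives $\mathbb E\,Y_j\le\ln n+2cj/n$. The expected total value of type 3 is thus at most
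$$\sum_{j=1}^n\frac{2(\ln n+2cj/n)}{zcj}\ \le\ \frac2z\Big(\frac{(1+\ln n)\ln n}c+2\Big)\ \le\ \frac6z.$$

Now $zL\ge(\ln n)/20$, $z\le\ln n$, and $1/\varepsilon=\varepsilon\ln z$. So the algorithm's expected value is at most
$$L\Big(\frac1g+\frac2s+\frac6{zL}\Big)=(1+O(\varepsilon))\,L\,\frac{\ln z}{\ln n}.$$
Since $r\ge z$, we have $e^{-r}=O(\varepsilon)$. Comparing with (8) proves the proposition. ∎

### 5.3 Lower bounds in Theorem 2

Let $z=\ln n/\ln r$. Take $z_0$ large enough that the factor $1-O(1/\sqrt{\ln z})$ in Proposition 12 is at least $1/2$. There are three cases.

* If $r<\ln^{10}n$, then $\ln z=(1+o(1))\ln\ln n$, and Proposition 11 gives both lower bounds.
* If $r\ge\ln^{10}n$ and $z\ge z_0$, Proposition 12 gives both. Here $r=n^{o(1)}$ means $z\to\infty$.
* If $z<z_0$, apply Proposition 12 with $r'=\lfloor n^{1/z_0}\rfloor\le r$. This gives $R(n,r)\ge R(n,r')=\Omega(\ln n)$.

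Together with Section 4.3, this proves Theorem 2. ∎
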